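\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\2}{\vspace{0.2 cm}}
\newcommand{\tO}{\tilde{O}}

\title{Kernels of Near-Optimal Size for\\ Minimum Leaf Out-branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Given a digraph $D$ of order $n$ and a parameter $k$, the problem MinLOB-PBGV, also known as $k$-Internal Out-Branching, asks whether $D$ has an out-branching with at most $n-k$ leaves. Gutin, Razgon and Kim (2008) found a kernel with $O(k^2)$ vertices and $O(k^3)$ arcs. We improve both bounds. First, we obtain a kernel with $O(k^{5/2})$ arcs, which is a subgraph of $D$ and has the same parameter. Second, allowing the parameter to grow, we obtain a kernel with $k^{3/2}\log^{O(1)}k$ vertices. We also prove that the exponent $5/2$ is best possible: unless NP $\subseteq$ coNP/poly, instances cannot be compressed to $O(k^{5/2-\epsilon})$ bits for any $\epsilon>0$. Under the same assumption there is no kernel with $O(k^{5/4-\epsilon})$ vertices, which answers the question of a linear kernel in the negative.
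\end{abstract}

\section{Introduction}\label{introsec}

An {\em out-tree} in a digraph $D$ is a subgraph which is a tree with all arcs directed away from one vertex, its {\em root}. A vertex of an out-tree is {\em internal} if it has a child, and a {\em leaf} otherwise. An {\em out-branching} is an out-tree containing every vertex of $D$. We write $\iota(D)$ for the largest number of internal vertices in an out-branching of $D$. We study the {\em Minimum Leaf Out-Branching} problem parameterized below its guaranteed value.

\begin{quote}
\noindent{\bfseries MinLOB-PBGV ($k$-Internal Out-Branching)}\\
\emph{Instance:} A digraph $D$ of order $n$ which has an out-branching.\\
\emph{Parameter:} A positive integer $k$.\\
\emph{Question:} Does $D$ have an out-branching with at most $n-k$ leaves, i.e., is $\iota(D)\ge k$?
\end{quote}

Gutin, Razgon and Kim \cite{GRK} proved that MinLOB-PBGV is fixed-parameter tractable and has a kernel with $O(k^2)$ vertices. Their kernel has a vertex cover of size $O(k)$, and hence $O(k^3)$ arcs. They asked for a single-exponential algorithm and whether there is a linear kernel. The first question was answered by Cohen et al.\ \cite{cohen}. Faster algorithms followed, among them a randomized one of running time $2^kn^{O(1)}$ due to Bj\"orklund, Kaski and Koutis \cite{BKK}. Progress on the second question has concerned special cases. For undirected graphs there are kernels with $3k$ vertices (Fomin et al.\ \cite{FGST}) and $2k$ vertices (Li et al.\ \cite{LWCC}). Bonamy et al.\ \cite{BKPS} obtained $O(k)$ vertices for the rooted problem on every hereditary class of bounded expansion. For general digraphs we know of no improvement on either bound of \cite{GRK}.

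In Section \ref{arcsec} we give two rules for deleting arcs, which produce a kernel with $O(k^{5/2})$ arcs and leave $k$ unchanged (Theorem \ref{arcthm}). In Section \ref{vertexsec} we obtain a kernel with $\tO(k^{3/2})$ vertices and $\tO(k^{5/2})$ arcs, in which the parameter may be larger than $k$ (Theorem \ref{vertexthm}). Here $\tO$ hides a fixed power of $\log k$. Both kernelizations are deterministic. In Section \ref{lowersec} we show that, unless NP $\subseteq$ coNP/poly, the exponent $5/2$ cannot be lowered and there is no kernel with a linear number of vertices (Theorem \ref{lowerthm} and Corollary \ref{lowercor}). Thus the linear kernels above do not extend to all digraphs. Section \ref{prelsec} contains the tools common to our two kernels, and open problems are given in Section \ref{ressec}.

We recall the notions of parameterized complexity that we need; see \cite{cygan} for more. A {\em kernelization} is a polynomial time algorithm which turns an instance $(I,k)$ into an equivalent instance $(I',k')$ of the same problem, the {\em kernel}, such that $|I'|$ and $k'$ are bounded by a function of $k$. The definition in \cite{GRK} also requires $k'\le k$. Our first kernel meets this requirement and our second does not. A {\em compression of size} $g(k)$ is a polynomial time algorithm which turns $(I,k)$ into an equivalent instance, of at most $g(k)$ bits, of some fixed language.

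Digraphs have no loops or parallel arcs, paths are directed and simple, and logarithms are binary. The sets of in- and out-neighbors are denoted by $N^-(\cdot)$ and $N^+(\cdot)$. A vertex of an out-tree counts as its own ancestor and descendant.

\section{Trunks and Links}\label{prelsec}

Both of our kernelizations begin with the following result.

\begin{theorem}[{\cite[Section 4]{GRK}}]\label{grk}
There is a polynomial time algorithm which either solves an instance $(D,k)$ of MinLOB-PBGV or returns an equivalent instance $(D',k)$, where $D'$ is a subgraph of $D$ with $O(k^2)$ vertices, together with a vertex cover of $D'$ of size at most $2k-2$.
\end{theorem}

Let $q=2k$. Apply Theorem \ref{grk} and add to the cover the vertex of in-degree 0, if there is one. Thus, until the end of Section \ref{vertexsec}, we assume that $V(D)$ is partitioned into sets $U$ and $W$ such that $1\le |U|\le q$, $|W|=O(q^2)$, $W$ is independent, and every vertex of $W$ has an in-neighbor.

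A {\em trunk} is an out-tree of $D$ containing $U$. A trunk extends to an out-branching by attaching the missing vertices of $W$ as leaves. So $\iota(D)$ is the maximum number of internal vertices of a trunk, and we call a trunk attaining it {\em optimal}. A trunk is {\em trimmed} if each of its leaves in $W$ is the only child of its parent. We can {\em trim} any trunk, without changing its set of internal vertices, by repeatedly deleting a leaf in $W$ which has a sibling. A trimmed trunk $T$ satisfies
\begin{equation}\label{few}
|V(T)\cap W|\le 2q,
\end{equation}
since its internal vertices in $W$ have distinct children in $U$ and its leaves in $W$ have distinct parents in $U$.

Let $(u,v)\in A(D)$, where $u$ lies in an out-tree and $v$ is not the root. To {\em hang $v$ below $u$} is to delete the tree arc entering $v$ (or to add $v$, if it is not in the tree) and to add $(u,v)$. The result is an out-tree provided that $u$ is not a descendant of $v$. A {\em link from $x$ to $y$} is a triple $(x,w,y)$ with $x,y\in U$, $w\in W$ and $(x,w),(w,y)\in A(D)$. We allow $x=y$, and we call $w$ the {\em middle} of the link.

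\begin{definition}
For a positive integer $\tau$, a {\em $\tau$-reserve} is an inclusion-maximal family $F$ of links such that the middles are distinct, there is at most one link from $x$ to $y$ for all $x,y\in U$, and at most $2\tau$ links end at each vertex.
\end{definition}

A $\tau$-reserve $F$ can be found greedily, and $|F|\le 2\tau q$. Let $W_F$ be its set of middles, and let $F(x)$ be the set of all $y$ such that $F$ has a link from $x$ to $y$. A vertex $y$ is {\em full} if $2\tau$ links of $F$ end at $y$. Given a trimmed trunk $T$, a full vertex is {\em blocked} if at least $\tau$ of these links have their middle in $T$. By (\ref{few}), at most $2q/\tau$ vertices are blocked.

\begin{lemma}\label{reserve}
(a) If $(x,w,y)$ is a link and $w\notin W_F$, then $y$ is full or $y\in F(x)$.

(b) If $y$ is full and not blocked, and $X\subseteq U$ has at most $\tau$ vertices, then $F$ has a link $(x,w,y)$ with $x\notin X$ and $w\notin V(T)$.
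\end{lemma}
\begin{proof}
Part (a) follows from the maximality of $F$. In (b), more than $\tau$ links of $F$ ending at $y$ have their middle outside $T$, and they start at distinct vertices.
\end{proof}

\section{Kernel with $O(k^{5/2})$ Arcs for MinLOB-PBGV}\label{arcsec}

In this section $\tau=\lceil\sqrt q\,\rceil$. Thus among any $\tau$ disjoint subsets of $U$ there is one of size at most $\tau$. Fix a $\tau$-reserve $F$. For each $x\in U$ in turn, let $R(x)$ consist of $\tau$ out-neighbors of $x$ in $W\setminus W_F$ which belong to no earlier set $R(x')$, or of all such out-neighbors if there are fewer. Put
\[
W_0=W_F\cup\bigcup_{x\in U}R(x),\qquad W_1=W\setminus W_0,\qquad W_2=\{w\in W_1:\ |N^-(w)|\ge 2\tau\}.
\]
Then $|W_0|\le 3\tau q$. By Lemma \ref{reserve}(a), every out-neighbor of a vertex of $W_2$ is full.

Let $T$ be a trimmed trunk. Call $x\in U$ {\em exhausted} if $|R(x)|=\tau$ and $R(x)\subseteq V(T)$. The set $W_F$ and the sets $R(x)$ are disjoint, so by (\ref{few}) the numbers of blocked and of exhausted vertices add up to at most $2q/\tau\le2\tau$. Declare the following vertices {\em special}: the root of $T$, the parent of each blocked vertex, and one child of each internal exhausted vertex. There are at most $2\tau+1$ special vertices. A vertex of $W_1$ which is not special is {\em ordinary}, whether or not it lies in $T$. Note that a child of an ordinary vertex is not blocked.

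We will modify $T$ using new vertices from $W_1\cup W_F$ only. Suppose that an internal vertex $x\in U$, all of whose children in $T$ are ordinary, becomes a leaf. Since $x$ has an out-neighbor in $W_1$, we have $|R(x)|=\tau$. Since $x$ has no special child, it is not exhausted. Hence we can make $x$ internal again by hanging an unused vertex of $R(x)$ below it. This can be done for all such $x$ at once, and we call it {\em repairing} the trunk.

Our first rule deals with arcs leaving $W_1$.

\2

\noindent{\bf Reduction rule 1.} Let $y\in U$ have more than $(5\tau+2)q$ in-neighbors in $W_1$, and set $C=N^-(y)\cap W_1$. While some $x\in N^-(C)$ has fewer than $|F(x)|+3\tau+2$ out-neighbors in $C$, remove these out-neighbors from $C$. Then choose $w\in C$ and delete the arc $(w,y)$.

\2

Each $x$ causes a removal at most once and $\sum_x|F(x)|\le 2\tau q$. So the final set $C$ is indeed nonempty.

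\begin{lemma}\label{rule1}
Some optimal trunk avoids the arc $(w,y)$ deleted by Rule 1.
\end{lemma}
\begin{proof}
Let $T$ be an optimal trimmed trunk, and assume that it contains $(w,y)$.

Suppose first that all vertices of $N^-(C)$ are descendants of $y$. Then $w$ is the root and has an in-neighbor $x$ which is a descendant of $y$. Replacing $(w,y)$ by $(x,w)$ gives a trunk rooted at $y$. By (\ref{few}), $y$ has an in-neighbor outside $T$, and we add it as the new root. We have gained an internal vertex and lost at most one, namely $w$.

Otherwise, among the vertices of $N^-(C)$ which are not descendants of $y$, let $x$ be one nearest to the root. Obtain $M$ from $N^+(x)\cap C$ by removing $w$, the special vertices, and the parents of the vertices of $F(x)$. Then $|M|\ge\tau$. By Lemma \ref{reserve}(a), every child of a vertex of $M$ is full. No vertex of $M$ is an ancestor of $x$, as its parent would contradict the choice of $x$. So we may hang all vertices of $M$ below $x$. Their sets of descendants are now disjoint, and hence some $w'\in M$ has at most $\tau$ descendants in $U$.

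If $w'$ has a child $y'$, then Lemma \ref{reserve}(b) gives a link $(x'',w'',y')\in F$ such that $x''$ is not a descendant of $w'$ and $w''\notin V(T)\cup M$. In this case hang $w''$ below $x''$ and $y'$ below $w''$. Whether or not $w'$ had a child, now hang $y$ below $w'$. This is allowed because the path from the root to $x$ is unchanged and avoids $y$.

We have gained an internal vertex in $W$: it is $w'$ if $w'$ had no child, and $w''$ otherwise. The only internal vertex of $W$ that can be lost is $w$. Vertices of $U$ have lost only ordinary children. So after repairing we have an optimal trunk without $(w,y)$.
\end{proof}

We turn to arcs entering $W_2$. The next construction is a simple form of a sparse connectivity certificate; cf.\ \cite{NI} for graphs and \cite{CX} for hypergraphs. A vertex $w\in W$ {\em crosses} a set $X\subseteq U$ if it has in-neighbors both in $X$ and in $U\setminus X$. For $y\in U$ let $H_y=N^-(y)\cap W_2$, and call $X$ {\em $y$-thin} if at most $3\tau+1$ vertices of $H_y$ cross it.

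Start with the partition $\{U\}$. While some class $P$ has two vertices separated by a $y$-thin set $X$, replace $P$ by $P\cap X$ and $P\setminus X$. Such sets are found by minimum cut computations in the undirected graph joining each $w\in H_y$ to its in-neighbors, with unit capacities on the vertices of $H_y$. An arc $(x,w)$ with $w\in H_y$ is {\em $y$-isolated} if $x$ is the only in-neighbor of $w$ in its class of the final partition.

\begin{lemma}\label{isolated}
For every $y\in U$, at most $2(3\tau+1)q$ arcs are $y$-isolated.
\end{lemma}
\begin{proof}
Let $c(w)$ be the number of classes meeting $N^-(w)$. A split by $X$ increases $c(w)$ by at most one, and only if $w$ crosses $X$. There are fewer than $q$ splits, so in the end $\sum_{w\in H_y}(c(w)-1)\le(3\tau+1)q$. If a $y$-isolated arc enters $w$, then $c(w)\ge2$ since $|N^-(w)|\ge2$. The number of such arcs entering $w$ is then at most $c(w)\le 2(c(w)-1)$.
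\end{proof}

\noindent{\bf Reduction rule 2.} Let $(x,w)$ be an arc such that $w\in W_2$, the vertex $x$ has at least $2q+2$ out-neighbors in $W$, and $(x,w)$ is not $y$-isolated for any $y\in N^+(w)$. Delete $(x,w)$.

\begin{lemma}\label{rule2}
Some optimal trunk avoids the arc $(x,w)$ deleted by Rule 2.
\end{lemma}
\begin{proof}
Suppose that every optimal trunk contains $(x,w)$.

\2

\noindent{\bf Claim 1.} A trunk avoiding $(x,w)$ has fewer than $\iota(D)$ internal vertices, even if $x$ is counted as internal.

\2

\noindent{\em Proof of Claim 1.} Trim the trunk. By (\ref{few}), $x$ has an out-neighbor other than $w$ outside it. Hanging this vertex below $x$ makes $x$ internal, and the trunk still avoids $(x,w)$. \qed

\2

Choose an optimal trimmed trunk $T$ in which the set $X$ of descendants of $w$ in $U$ is as small as possible. Clearly $x\notin X$. Every other in-neighbor of $w$ lies in $X$, since otherwise hanging $w$ below it would contradict Claim 1. Choose $x'\in N^-(w)\setminus\{x\}$ and let $y$ be the child of $w$ which is an ancestor of $x'$. In the subtree of $T$ rooted at $w$, replace $(w,y)$ by $(x',w)$. This gives an out-tree $S$ rooted at $y$, in which all internal vertices of that subtree, except possibly $w$, are internal. Let $T^-=T-V(S)$.

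As $(x,w)$ is not $y$-isolated, $X$ separates $x$ from another vertex of its class. So $X$ is not $y$-thin. Let $M$ be the set of ordinary vertices of $H_y\setminus\{w\}$ which cross $X$. Then $|M|\ge(3\tau+2)-(2\tau+2)=\tau$.

\2

\noindent{\bf Claim 2.} Every $w'\in M$ is internal in $T$ and lies in $T^-$.

\2

\noindent{\em Proof of Claim 2.} Let $u\in U\setminus X$ be an in-neighbor of $w'$. Suppose that $w'$ is a leaf of $T$ or is not in $T$. Hang $w'$ below $u$, replace $(x,w),(w,y)$ by $(x',w),(w',y)$, and repair. Now $w'$ is internal and only $w$ and $x$ can have ceased to be internal, contrary to Claim 1.

Suppose that $w'$ is internal in $T$ and is a descendant of $w$. Hang $w'$ below $u$, repair and trim. The resulting trunk is optimal and $w$ has fewer descendants in $U$, contrary to the choice of $T$. \qed

\2

Deleting from $T^-$ the arcs entering $M$ leaves disjoint out-trees, and each vertex of $M$ is the root of one of them. Choose $w'\in M$ whose out-tree $K$ has at most $\tau$ vertices of $U$. Let $y'$ be a child of $w'$. It lies in $K$, is full, and is not blocked. By Lemma \ref{reserve}(b), there is a link $(x'',w'',y')\in F$ with $x''\notin V(K)$ and $w''\notin V(T)$. We construct $T'$ from $T^-\cup S$ as follows.
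\begin{enumerate}
\item Add the arc $(w',y)$.
\item For every vertex of $M$ whose parent is in $K$, replace the arc entering it by an arc from $X$. Such an arc exists since the vertex crosses $X$.
\item Replace $(w',y')$ by the vertex $w''$ and the arcs $(x'',w'')$, $(w'',y')$.
\end{enumerate}

Every vertex of $T'$ except the root of $T$ has in-degree one. We check that all are reachable from the root. The arcs removed from $T^-$ have their tails in $K$, so the path to $w'$ survives and all of $S$ is reachable. Let $v$ be a vertex of $T^-$ outside $K$. If the path to $v$ in $T^-$ misses $K$, it survives. Otherwise it leaves $K$ through a vertex treated in Step 2. That vertex now has its parent in $S$, and the rest of the path survives. In particular $x''$ is reachable, and hence so are $w''$, $y'$ and all of $K$.

Thus $T'$ is a trunk avoiding $(x,w)$. In $W$ we have gained the internal vertex $w''$ and lost at most $w$. Vertices of $U\setminus\{x\}$ have lost only ordinary children. After repairing we have a contradiction to Claim 1.
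\end{proof}

The two rules give the following algorithm.

\begin{quote}
\noindent{\bfseries SPARSIFY}
\begin{enumerate}
\item Apply Theorem \ref{grk}. {\bf If} the instance is solved, return the answer; {\bf otherwise} fix $U$ and $W$.
\item Compute $F$, the sets $R(x)$, $W_1$, $W_2$ and the $y$-isolated arcs of the current digraph.
\item {\bf If} Rule 1 or Rule 2 applies, delete one arc by it and go to line 2.
\item Return the current digraph and $k$.
\end{enumerate}
\end{quote}

\begin{theorem}\label{arcthm}
In polynomial time, SPARSIFY either solves an instance $(D,k)$ of MinLOB-PBGV or returns an equivalent instance $(D',k)$, where $D'$ is a subgraph of $D$ with $O(k^2)$ vertices and $O(k^{5/2})$ arcs.
\end{theorem}
\begin{proof}
Neither rule deletes the last arc entering a vertex of $W$. So, by Lemmas \ref{rule1} and \ref{rule2}, each deletion preserves our assumptions on $U$ and $W$, the existence of an out-branching, and $\iota(D)$. The running time is clearly polynomial.

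Suppose that neither rule applies. At most $q^2$ arcs lie inside $U$, and at most $6\tau q^2$ are incident with $W_0$. By Rule 1, at most $(5\tau+2)q^2$ arcs leave $W_1$. At most $2\tau|W|$ arcs enter $W_1\setminus W_2$. By Rule 2 and Lemma \ref{isolated}, at most $(2q+1)q+2(3\tau+1)q^2$ arcs enter $W_2$. The total is $O(\tau q^2)=O(k^{5/2})$.
\end{proof}

\section{Subquadratic Kernel for MinLOB-PBGV}\label{vertexsec}

To reduce the number of vertices we encode the arcs rather than keep them. We show that choosing $t$ arcs from a set of $N$ arcs can be expressed with about $\sqrt{tN}$ vertices. We first split the choice of an optimal trunk into $O(\log k)$ such choices, each with $tN=O(k^3)$. For this we use a standard crown decomposition, a form of the expansion lemma (see \cite{cygan}).

\begin{lemma}\label{crown}
Given a bipartite graph with partite sets $U$ and $B$ and a positive integer $\tau$, we can find in polynomial time a set $U'\subseteq U$ and disjoint sets $Q(u)\subseteq N(u)$ of size $\tau$, for $u\in U'$, such that $|N(U\setminus U')|\le\tau|U|$ and $N(Q(u))\subseteq U'$ for all $u\in U'$.
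\end{lemma}
\begin{proof}
By Hall's theorem, a matching algorithm finds either disjoint sets $Q(u)$ for all $u$, or a nonempty $X\subseteq U$ with $|N(X)|<\tau|X|$. In the second case delete $X\cup N(X)$ and repeat. Let $U'$ be what remains of $U$.
\end{proof}

\begin{lemma}\label{levels}
Let $J=\lfloor\log q\rfloor+1$. In polynomial time we can find sets $E_0\subseteq E_1\subseteq\dots\subseteq E_J=A(D)$ with $|E_j|=O(2^jq^2)$ such that some optimal trimmed trunk has, for every $j$, at most $15q/2^j$ arcs outside $E_j$.
\end{lemma}
\begin{proof}
For $j<J$ put $\tau=2^j$. The set $E_j$ consists of $E_{j-1}$ (if $j>0$) and the following arcs.
\begin{enumerate}
\item[(i)] Take all arcs inside $U$. For each $x\in U$ take $2q+1$ arcs from $x$ to $W$, or all of them if there are fewer.
\item[(ii)] For each $y\in U$, apply Lemma \ref{crown} to the arcs from $U$ to $N^-(y)\cap W$, obtaining $A_y\subseteq U$ and sets $Q_y(x)$, $x\in A_y$. Take both arcs of every link $(x,w,y)$ with $x\in A_y$ and $w\in Q_y(x)$. Take also the second arc of every link $(x,w,y)$ with $x\notin A_y$.
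\item[(iii)] For each $x\in U$, apply Lemma \ref{crown} to the arcs from $N^+(x)\cap W$ to $U$, obtaining $B_x\subseteq U$ and sets $Q'_x(y)$, $y\in B_x$. Take both arcs of every link $(x,w,y)$ with $y\in B_x$ and $w\in Q'_x(y)$. Take also the first arc of every link $(x,w,y)$ with $y\notin B_x$.
\item[(iv)] Find a $\tau$-reserve $F$ and take all arcs incident with $W_F$. For all $x\in U$ and $y\in F(x)$ take both arcs of $2q+1$ links from $x$ to $y$, or of all such links if there are fewer.
\end{enumerate}
Each item contributes $O(\tau q^2)$ arcs, and $|A(D)|=O(q^3)$. This proves the bound on $|E_j|$.

The {\em level} of a link is the least $j$ such that both its arcs lie in $E_j$. Fix an in-neighbor $g(w)$ of every $w\in W$. If $y\in U$ has parent $w\in W$ in a trunk, then {\em the link of $y$} is $(x(y),w,y)$, where $x(y)$ is the parent of $w$, or $g(w)$ if $w$ is the root. Choose an optimal trimmed trunk $T$ minimizing the sum of the levels of these links. If an arc $(x,w)\notin E_0$ enters a leaf $w\in W$, then by (i) and (\ref{few}) we can replace $w$ by a leaf attached to $x$ by an arc of $E_0$. This changes no link, so we may assume that all arcs entering leaves in $W$ lie in $E_0$.

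Define an out-tree $S$ on $U$ by taking the arcs of $T$ inside $U$ and all pairs $(x(y),y)$, with one exception. If the root $r$ of $T$ lies in $W$, let $y_0$ be the child of $r$ which is an ancestor of $g(r)$, and omit the pair entering $y_0$. For $y\in U$, every descendant of $y$ in $T$ which lies in $U$ is a descendant of $y$ in $S$. Fix a linear order $\prec$ on $U$ in which parents in $S$ precede their children.

Fix $j<J$ and $\tau=2^j$. Let $Y$ be the set of vertices, other than $y_0$, whose link has level greater than $j$. Let $Y_1$ and $Y_2$ consist of those $y\in Y$ for which the first, respectively the second, arc of the link is not in $E_j$. Put $X=\{x(y):y\in Y_2\}$.

\2

\noindent{\bf Claim 1.} If $y\in Y$, a link $(x,w,y)$ has level at most $j$, and $x$ is not a descendant of $y$ in $S$, then $w\in V(T)$.

\2

\noindent{\em Proof of Claim 1.} Otherwise hang $w$ below $x$ and $y$ below $w$, and trim. We gain the internal vertex $w$ and lose at most the old parent of $y$. The level of the link of $y$ decreases and no other link changes, contrary to the choice of $T$. \qed

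\2

\noindent{\bf Claim 2.} $|Y_1|\le2q/\tau$ and $|X|\le 2q/\tau$.

\2

\noindent{\em Proof of Claim 2.} Let $y\in Y_1$. By (iii), $y\in B_{x(y)}$. Let $a(y)$ be the first $x$ in the order $\prec$ with $y\in B_x$. Then $a(y)\preceq x(y)\prec y$, so $Q'_{a(y)}(y)\subseteq V(T)$ by Claim 1. Suppose that $w\in Q'_{a(y)}(y)\cap Q'_{a(y')}(y')$ for $y,y'\in Y_1$. All out-neighbors of $w$ lie in $B_{a(y)}$, and $y'$ is one of them. Hence $a(y')\preceq a(y)$. By symmetry $a(y')=a(y)$, and therefore $y'=y$. We have found $|Y_1|$ disjoint subsets of $V(T)\cap W$ of size $\tau$, and (\ref{few}) gives the first bound.

Let $x=x(y)$ with $y\in Y_2$. By (ii), $x\in A_y$. Let $b(x)$ be the last $y'\in Y$ with $x\in A_{y'}$. Then $x\prec b(x)$, so $Q_{b(x)}(x)\subseteq V(T)$ by Claim 1. If $w\in Q_{b(x)}(x)\cap Q_{b(x')}(x')$ for $x,x'\in X$, then $x'\in A_{b(x)}$ and $x\in A_{b(x')}$. So $b(x)=b(x')$ and $x=x'$. The second bound again follows from (\ref{few}). \qed

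\2

Call a vertex of $U$ {\em small} if it has at most $\tau$ descendants in $S$, and {\em large} otherwise.

\2

\noindent{\bf Claim 3.} Every small vertex $y\in Y$ is blocked with respect to the reserve in (iv).

\2

\noindent{\em Proof of Claim 3.} Let $(x,w,y)$ be the link of $y$. By (iv), $w\notin W_F$. If $y\in F(x)$, then there are $2q+1$ links from $x$ to $y$ of level at most $j$. One of them has its middle outside $T$, contrary to Claim 1. So $y$ is full by Lemma \ref{reserve}(a). If $y$ were not blocked, Lemma \ref{reserve}(b) applied to its set of descendants in $S$ would give a link contradicting Claim 1. \qed

\2

The large vertices, if any, form a subtree of $S$ with at most $q/\tau$ leaves, since these leaves have disjoint sets of descendants in $S$. In an out-tree with $\ell$ leaves, any $p$ vertices have at most $p+\ell$ children in total. Thus $Y_2$ has at most $|X|+q/\tau\le3q/\tau$ large vertices. Adding $Y_1$ and the small vertices of $Y$, we get $|Y|\le7q/\tau$.

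An arc of $T$ outside $E_j$ belongs to the link of a vertex of $Y$ or is $(r,y_0)$. So there are at most $14q/\tau+1\le15q/\tau$ such arcs.
\end{proof}

Next we replace the choice of several elements from a set by the choice of one element from each of several shorter lists. This is the idea of batch codes \cite{IKOS}. Short lists with binary addresses are also used for $d$-Hitting Set by Kundu et al.\ \cite{KPSXZ}, who trace them to a kernel of Sheng and Xiao; that kernel, too, may increase the parameter. To construct the lists deterministically we use the explicit dispersers of Ta-Shma, Umans and Zuckerman, which have logarithmic seed length and entropy loss.

\begin{theorem}[\cite{TUZ}]\label{disperser}
There is a constant $c\in\mathbb N$ such that for all integers $\nu\ge2$ and $0\le i\le\nu$ one can construct in time $2^{O(\nu)}$ a bipartite graph with the following properties. It has $2^\nu$ left vertices, each of degree at most $\nu^c$, and at least $2^i/\nu^c$ right vertices. Every set of at least $2^i$ left vertices is adjacent to at least half of the right vertices.
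\end{theorem}

\begin{lemma}\label{lists}
Given $t\ge1$, $\nu\ge2$ and a set $E$ with $|E|\le2^\nu$, we can construct in time $2^{O(\nu)}$ at most $t\nu^{O(1)}$ lists of elements of $E$, of total length at most $|E|\nu^{O(1)}$, such that any $t$ or fewer elements of $E$ can be assigned to distinct lists containing them.
\end{lemma}
\begin{proof}
Identify $E$ with a set of left vertices. For each $i\le\nu$ with $2^i\le t$ take the graph of Theorem \ref{disperser}. It has at most $2^{i+1}\nu^c$ right vertices, since $2^i$ left vertices are adjacent to half of them. For each right vertex, take $4\nu^c$ copies of its neighborhood in $E$ as lists. The bounds on the number and total length of the lists follow. A subset of $E$ of size $p\le t$, where $2^i\le p<2^{i+1}$, meets at least $4\nu^c\cdot2^i/(2\nu^c)>p$ lists. So Hall's theorem applies.
\end{proof}

A {\em constraint of arity $a\ge1$} consists of $a$ distinct Boolean variables and a nonempty table of allowed assignments to them. In the next lemma the rows are the variable gadgets of the textbook reduction from satisfiability to the hamiltonian path problem \cite{sipser}. The saving comes from storing each table in arcs.

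\begin{lemma}\label{ham}
Given constraints of arities $a_1,\dots,a_g$, we can construct, in time polynomial in $\sum_i2^{a_i}$, a digraph with $O(\sum_i a_i2^{a_i/2})$ vertices and $O(\sum_i2^{a_i})$ arcs which has an out-branching, and which has a hamiltonian path if and only if some assignment satisfies all the constraints.
\end{lemma}
\begin{proof}
Number the variables occurring in the constraints $1,\dots,p$ and the constraints $p+1,\dots,p+g$. Take vertices $z_0,\dots,z_{p+g}$.

For constraint $i$, of arity $a$, create a {\em test vertex} $\alpha$ for each assignment $\alpha$ to its first $\lfloor a/2\rfloor$ variables, and a test vertex $\beta$ for each assignment $\beta$ to the others. Add all arcs $(z_{i-1},\alpha)$ and $(\beta,z_i)$, and add $(\alpha,\beta)$ whenever the combined assignment is allowed.

For variable $i$, let $\gamma_1,\dots,\gamma_m$ be the test vertices which assign it a value. Create a {\em row} $b_0\,l_1\,r_1\,b_1\cdots l_m\,r_m\,b_m$, with arcs in both directions between consecutive vertices. Add arcs from $z_{i-1}$ to $b_0,b_m$ and from $b_0,b_m$ to $z_i$. Add the {\em detour} $l_h\gamma_hr_h$ if $\gamma_h$ sets the variable to false, and the detour $r_h\gamma_hl_h$ otherwise. The size bounds hold, and every vertex is reachable from $z_0$.

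Given a satisfying assignment, traverse the rows of true variables rightwards and the other rows leftwards. Pass each constraint through its two test vertices which agree with the assignment. Every other test vertex disagrees with some variable, and we visit it by a detour from the row of that variable. This is a hamiltonian path.

Conversely, let $P$ be a hamiltonian path. It runs from $z_0$ to $z_{p+g}$. It cannot contain $z_{i-1}b_0z_i$, as then $r_m$ would be both the predecessor and the successor of $b_m$. Similarly it cannot contain $z_{i-1}b_mz_i$. So every $b_h$ is traversed either rightwards or leftwards. Consider a detour $l_h\gamma_hr_h$; the other kind is symmetric.
\begin{itemize}
\item If $b_{h-1}$ is traversed rightwards and $b_h$ leftwards, then $r_h$ has no possible successor. In the opposite case $l_h$ has no possible predecessor.
\item If both are traversed leftwards, then $P$ contains $b_hr_hl_hb_{h-1}$.
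\item If both are traversed rightwards, then $P$ contains $(l_h,r_h)$ or the whole detour.
\end{itemize}
Hence each row is traversed in one direction, which defines an assignment. Moreover, $P$ uses arcs between rows and test vertices only in complete detours, and a test vertex visited by a detour disagrees with the assignment.

For constraint $i$, it follows that $P$ contains a subpath $z_{i-1}\alpha\beta z_i$. Every other test vertex of the first kind is entered from a row, so it is visited by a detour. Then the same holds for every other test vertex of the second kind. Thus the two test vertices agreeing with the assignment are $\alpha$ and $\beta$, and the constraint is satisfied.
\end{proof}

\begin{theorem}\label{vertexthm}
MinLOB-PBGV has a kernel with $\tO(k^{3/2})$ vertices and $\tO(k^{5/2})$ arcs.
\end{theorem}
\begin{proof}
Apply SPARSIFY and then Lemma \ref{levels}. For each $j$ apply Lemma \ref{lists} to $E_j$, with $t_j=\lceil30q/2^j\rceil$ and $\nu=O(\log q)$. Add a blank entry to every list, and let $\mathcal L$ be the family of all the lists. Then $|\mathcal L|=\tO(k)$ and the total length of the lists is $\tO(k^{5/2})$. Since $t_j|E_j|=O(k^3)$, the Cauchy--Schwarz inequality, applied for each $j$, gives
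\begin{equation}\label{roots}
\sum_{L\in\mathcal L}\sqrt{|L|}=\tO(k^{3/2}).
\end{equation}
The trunk of Lemma \ref{levels} has at most $3q\le t_0$ arcs in $E_0$, and at most $t_j$ arcs in $E_j\setminus E_{j-1}$ for $j\ge1$. Therefore $\iota(D)\ge k$ if and only if we can select one entry from each list so that the selected arcs contain a trunk with at least $k$ internal vertices.

Number the vertices with $O(\log q)$ bits, those of $U$ first. A trunk within the selected arcs is certified by a sequence $v_0,(u_1,v_1),\dots,(u_p,v_p)$ with $p<3q$. One checks that the $v_i$ are distinct and include $U$, that each $u_i$ equals some $v_{i'}$ with $i'<i$, that at least $k$ of the $u_i$ are distinct, and that each $(u_i,v_i)$ is selected. A constant number of merge sorts and scans suffices, so the check takes time $\tO(k)$ on a multitape Turing machine. A machine running in time $t$ is simulated by a circuit of size $O(t\log t)$, constructible in time polynomial in $t$ \cite{PF}. So we obtain a circuit with $\tO(k)$ gates of fan-in at most two which performs the check, given the selected entries and the certificate.

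Take a variable for each input and each gate of this circuit. Constraints of arity at most three express that the gates are evaluated correctly and that the output is true. For each $L\in\mathcal L$ take $\lceil\log|L|\rceil$ address variables, where surplus addresses denote the blank. For each of the $O(\log q)$ input bits describing the entry selected from $L$, add a constraint of arity $\lceil\log|L|\rceil+1$ which determines this bit from the address.

These constraints are satisfiable if and only if $\iota(D)\ge k$. By (\ref{roots}), Lemma \ref{ham} turns them into a digraph $D'$ with $\tO(k^{3/2})$ vertices and $\tO(k^{5/2})$ arcs. A hamiltonian path is an out-branching with one leaf, so $(D',|V(D')|-1)$ is the required kernel.
\end{proof}

\section{Lower Bounds for MinLOB-PBGV}\label{lowersec}

In this section we show that an instance with parameter $N^{2+o(1)}$ can store a table of $N^5$ bits and read any one of them. It is convenient to pass through the following problem.

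\begin{quote}
\noindent{\bfseries Guarded Path}\\
\emph{Instance:} A digraph $G$ whose vertices are partitioned into a set $K$ and an independent set $W$; distinct vertices $s,f\in K$; disjoint nonempty sets $\Gamma_1,\dots,\Gamma_g\subseteq W$, called {\em guards}; and Boolean circuits $\varphi_v$, $v\in K$, over a common set of variables.\\
\emph{Question:} Is there an admissible path under some assignment?
\end{quote}

Under an assignment, a vertex is {\em open} if it lies in $W$ or its circuit is true. An {\em admissible path} is a path of open vertices from $s$ to $f$ which misses at least one vertex of every guard. The {\em cost} of the instance is $|K|+g$ plus the total size of the circuits. Notice that the cost counts neither $W$ nor the arcs.

\begin{lemma}\label{guarded}
An instance of Guarded Path of cost $\kappa$ can be transformed in polynomial time into an equivalent instance $(D,k)$ of MinLOB-PBGV with $k=O(\kappa)$.
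\end{lemma}
\begin{proof}
Delete the arcs entering $s$ or leaving $f$. We first remove the circuits, using guards of size two as forbidden pairs (cf.\ \cite{GMO}). Introduce a variable for each gate, and let $\Phi$ be a 3-CNF formula of size $O(\kappa)$ saying that all gates are evaluated correctly. Replace each $v\in K$ by a path $v^-c_vv^+$, where $v^-$ inherits the arcs entering $v$ and $v^+$ those leaving it. Put $v^-,v^+$ in $K$ and $c_v$ in $W$, and label $c_v$ with the output variable of $\varphi_v$.

In front of $s^-$ place a chain of blocks, consecutive blocks sharing one new vertex of $K$. For each clause of $\Phi$ there is a block of parallel paths of length two, one for each literal. The middle vertex of such a path lies in $W$ and is labeled with the literal. For each variable $z$ there is a block of two parallel paths $P_z$ and $P_{\neg z}$. For every vertex $c$ with a label $\lambda$, put a new vertex $c'\in W$ on $P_{\neg\lambda}$ and add the guard $\{c,c'\}$. Insert new vertices of $K$ on these paths to keep $W$ independent and to avoid parallel arcs. The first vertex of the chain is the new $s$, and $f^+$ is the new $f$.

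A path from $s$ to $f$ defines an assignment in which $\lambda$ is true when $P_\lambda$ is traversed. It respects the new guards exactly when all its labeled vertices have true labels. So the new instance, in which all vertices are open, is equivalent to the old one. Subdivide every arc inside $K$ by a new vertex of $W$. Now every arc joins $K$ and $W$, and $|K|+g=O(\kappa)$. We may assume that $f$ is reachable from $s$, since otherwise we output a fixed no-instance.

We obtain $D$ from $G$ by adding
\begin{itemize}
\item for each $v\in K$, a new vertex whose only incident arc comes from $v$;
\item for each guard $\Gamma_i$, a vertex $\gamma_i$ with arcs from all vertices of $\Gamma_i$;
\item for each $v\in K\setminus\{s,f\}$, a vertex $v^\circ$ and the arc $(v^\circ,v)$;
\item arcs from $f$ to all vertices of $W^*=W\cup\{v^\circ:v\in K\setminus\{s,f\}\}$.
\end{itemize}
Let $k=2|K|-1+g$. The digraph $D$ has out-branchings, and all of them are rooted at $s$. In each of them, all vertices of $K$ are internal and all other internal vertices lie in $W^*$. The children of the vertices of $W^*$ are exactly the $|K|-1+g$ vertices of $(K\setminus\{s\})\cup\{\gamma_1,\dots,\gamma_g\}$. Hence there are at least $k$ internal vertices if and only if no vertex of $W^*$ has two children.

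In such an out-branching the path from $s$ to $f$ lies in $G$. It avoids the parent of each $\gamma_i$, so it is admissible. Conversely, take an admissible path $P$. Hang all vertices of $W^*\setminus V(P)$ below $f$, each $v\in K\setminus V(P)$ below $v^\circ$, and each $\gamma_i$ below a vertex of $\Gamma_i\setminus V(P)$. Attach the remaining vertices to their unique in-neighbors. Since the guards are disjoint, no vertex of $W^*$ has two children.
\end{proof}

We need Behrend's construction \cite{behrend}. For every $m$ it gives, in time polynomial in $m$, positive integers $\sigma_1<\dots<\sigma_m\le m^{1+o(1)}$ such that
\begin{equation}\label{ap}
\sigma_t+\sigma_{t'}=2\sigma_{t''}\quad\text{only if}\quad t=t'=t''.
\end{equation}
We use these integers as in the induced matchings of Ruzsa and Szemer\'edi \cite{RS}. They were applied to kernel lower bounds by Dell and van Melkebeek \cite{DM}. Write $[N]=\{0,\dots,N-1\}$.

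\begin{lemma}[Table Lemma]\label{table}
Let $N\ge2$ be a power of two and let $\Theta:[N]^3\times[N^2]\to\{0,1\}$. In time polynomial in $N$ we can construct an instance of Guarded Path of cost $N^{2+o(1)}$, whose variables are the bits of $(i,j,a,l)\in[N]^3\times[N^2]$ and one further bit $z$, such that an assignment has an admissible path if and only if $z=\Theta(i,j,a,l)$.
\end{lemma}
\begin{proof}
Let $m=N^2$ and identify the numbers $t\in\{1,\dots,m\}$ with the pairs $(j',b)\in[N]^2$. Let $W=\{w_{i',t}:i'\in[N],\ 1\le t\le m\}$. The $N^2$ guards are
\[
\Gamma_{i',b}=\{w_{i',(j',b)}:\ j'\in[N]\},\qquad i',b\in[N].
\]
Given an assignment, call $t=(j',b)$ {\em skipped} if $j'=j$ or $b=a$. The path will first read the table through some vertex $w_{i,(j,b)}$. It will then be forced through every $w_{i,t}$ with $t$ not skipped, and the guards will allow this only if $b=a$. All vertices introduced below belong to $K$, and they are always open unless stated otherwise.

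{\em Reading part.} Take the vertex $s$. For $i',j'\in[N]$ take a vertex $u_{i',j'}$, open exactly when $(i',j')=(i,j)$. For $l'\in[N^2]$ and $\beta\in\{0,1\}$ take a vertex $v_{l',\beta}$, open exactly when $(l',\beta)=(l,z)$. Take also vertices $h_1,\dots,h_{m+1}$, where $f=h_{m+1}$. For all $i',j',b,l'$ add the arcs of the path
\[
s\to u_{i',j'}\to w_{i',(j',b)}\to v_{l',\Theta(i',j',b,l')}\to h_1.
\]

{\em Shifters.} Let $B=2\sigma_m+N$. A {\em forward shifter} has vertices $(r,p)$ for $0\le r\le\log N$ and $0\le p\le B$. For $r<\log N$ and $\beta\in\{0,1\}$ with $p+\beta2^r\le B$, it has a path of length two from $(r,p)$ to $(r+1,p+\beta2^r)$. The middle vertex of this path is open exactly when the bit of $i$ of weight $2^r$ equals $\beta$. We call $(0,p)$ its input $p$ and $(\log N,p)$ its output $p$. Along open vertices, input $p$ leads to output $p+i$ (if $p+i\le B$) and to no other output. These routes are disjoint for distinct inputs. Reversing all arcs and exchanging inputs with outputs gives a {\em backward shifter}, in which input $p$ leads only to output $p-i$ (if $p\ge i$).

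{\em Forcing part.} Take one forward shifter, with outputs $x_0,\dots,x_B$, and one backward shifter, with inputs $y_0,\dots,y_B$. For each $t$ take a vertex $d_t$, open exactly when $t$ is skipped, and a vertex $e_t$, open exactly when $t$ is not skipped. For each $t$ add
\begin{itemize}
\item the path $h_t\to d_t\to h_{t+1}$;
\item an arc from $h_t$ to input $\sigma_t$ of the forward shifter;
\item the paths $x_{i'+\sigma_t}\to w_{i',t}\to y_{i'+2\sigma_t}$ for all $i'\in[N]$;
\item an arc from output $2\sigma_t$ of the backward shifter to $e_t$, and the arc $(e_t,h_{t+1})$.
\end{itemize}
The shifters have $O(B\log N)$ vertices, with circuits of constant size. The other $O(N^2)$ vertices of $K$ have circuits of size $O(\log N)$. So the cost is $N^{2+o(1)}$.

Let $P$ be an admissible path. It begins with $s,u_{i,j},w_{i,t}$, where $t=(j,b)$ for some $b$. If it continued to $y_{i+2\sigma_t}$, it would have to pass $e_t$, which is not open because $t$ is skipped. So it continues to $v_{l,z}$ and $h_1$, and $z=\Theta(i,j,b,l)$.

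Now suppose that $P$ has reached $h_t$ for some $t\le m$. Either $t$ is skipped and $P$ goes through $d_t$ to $h_{t+1}$, or $P$ enters the forward shifter. In the latter case it reaches $x_{i+\sigma_t}$ and then some $w_{i',t'}$ with $i'+\sigma_{t'}=i+\sigma_t$. It cannot visit $v_{l,z}$ again, so it goes to $y_{i'+2\sigma_{t'}}$. It leaves the backward shifter at output
\[
i'+2\sigma_{t'}-i=\sigma_t+\sigma_{t'}.
\]
Only outputs of the form $2\sigma_{t''}$ have an out-neighbor. By (\ref{ap}), $t'=t''=t$, and so $i'=i$. Thus $P$ passes $w_{i,t}$ and $e_t$ and arrives at $h_{t+1}$.

By induction, $P$ contains $w_{i,t}$ for every $t$ which is not skipped. If $b\ne a$, then $P$ contains all of $\Gamma_{i,b}$. Hence $b=a$ and $z=\Theta(i,j,a,l)$.

Conversely, let $z=\Theta(i,j,a,l)$. Follow the route just described with $b=a$, using $d_t$ for every skipped $t$. This is a path of open vertices. Its vertices in $W$ are $w_{i,(j,a)}$ and the $w_{i,(j',b)}$ with $j'\ne j$ and $b\ne a$. It misses $w_{i,(j,b)}\in\Gamma_{i,b}$ for each $b\ne a$, it misses $N-1\ge1$ vertices of $\Gamma_{i,a}$, and it meets no other guard. So it is admissible.
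\end{proof}

The following is a special case of the complementary witness lemma of Dell and van Melkebeek, which builds on an argument of Fortnow and Santhanam.

\begin{theorem}[\cite{DM}]\label{dvm}
Let $L$ and $L'$ be languages and let $t$ be a polynomially bounded function with positive integer values. Suppose that a polynomial time algorithm maps any tuple of at most $t(\rho)$ strings of length at most $\rho$ to a string of length $O(t(\rho)\log t(\rho))$, which is in $L'$ if and only if some string of the tuple is in $L$. Then $L\in$ {\rm coNP/poly}.
\end{theorem}

\begin{theorem}\label{lowerthm}
Unless {\rm NP} $\subseteq$ {\rm coNP/poly}, MinLOB-PBGV has no compression of size $O(k^{5/2-\epsilon})$ for any $\epsilon>0$.
\end{theorem}
\begin{proof}
Suppose that such a compression exists, where $\epsilon<1$. Let $d$ be a constant to be chosen, let $N$ be the least power of two exceeding $\rho^d$, and let $t(\rho)=N^5$. Consider at most $N^5$ instances of 3-SAT of length at most $\rho$. By repetition and padding we may assume that there are exactly $N^5$, each a string of exactly $\rho$ bits. Index them by $[N]^3\times[N^2]$, and let $\Theta_r(i,j,a,l)$ be the $r$th bit of instance $(i,j,a,l)$.

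Apply Lemma \ref{table} to each of $\Theta_1,\dots,\Theta_\rho$, using the same variables for $(i,j,a,l)$ and a separate variable $z_r$ for $\Theta_r$. Join the $\rho$ digraphs in series, by an arc from the vertex $f$ of each to the vertex $s$ of the next. Append a final vertex whose circuit reads $z_1,\dots,z_\rho$ and $\rho$ new variables, and checks that the new variables satisfy the formula encoded by $z_1\cdots z_\rho$.

An admissible path exists exactly when $z_1\cdots z_\rho$ is instance $(i,j,a,l)$ and the new variables satisfy it. So we have a yes-instance of Guarded Path if and only if one of the given formulas is satisfiable. Lemma \ref{guarded} gives an equivalent instance of MinLOB-PBGV with $k=O(N^{2+o(1)}\rho^{c})$, where $c$ is an absolute constant. Its compression has length $O(N^{5-2\epsilon+o(1)}\rho^{3c})$, which is $O(N^5)$ if $d\ge3c/\epsilon$. By Theorem \ref{dvm}, 3-SAT is in coNP/poly.
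\end{proof}

\begin{corollary}\label{lowercor}
Let $\epsilon>0$. Unless {\rm NP} $\subseteq$ {\rm coNP/poly}, MinLOB-PBGV has

(a) no kernel with $O(k^{5/2-\epsilon})$ arcs;

(b) no kernel with $O(k^{5/4-\epsilon})$ vertices, and in particular no linear kernel;

(c) no kernel with $O(k^{3/2-\epsilon})$ vertices and parameter $k'=O(k)$.
\end{corollary}
\begin{proof}
Each such kernel would contradict Theorem \ref{lowerthm}. In (a) encode the kernel by its list of arcs, and in (b) by its adjacency matrix. In (c) apply Theorem \ref{grk} to the kernel. This either solves it or gives a subgraph with a vertex cover of size $O(k)$, and it suffices to record the rows and columns of the adjacency matrix indexed by this cover.
\end{proof}

\section{Further Research}\label{ressec}

Theorems \ref{arcthm} and \ref{lowerthm} show that $5/2$ is the right exponent for the size of a kernel for MinLOB-PBGV, unless NP $\subseteq$ coNP/poly. We have not determined the exponent for the number of vertices. Under the same assumption it lies between $5/4$ and $3/2$, and between $3/2$ and $2$ if the parameter is not allowed to grow. It would be interesting to close either gap.

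\end{document}
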